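\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Lap}{\mathcal L}
\newcommand{\Tree}{\mathcal T}
\newcommand{\Surv}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bH}{\mathbf H}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
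\newcommand{\eps}{\varepsilon}
\newcommand{\OP}{O_{\P}}
\newcommand{\oP}{o_{\P}}
\newcommand{\tod}{\overset{\mathrm d}{\longrightarrow}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Fluctuations in density-dependent CMJ processes]{Asymptotic fluctuations in density-dependent Crump--Mode--Jagers processes started from a single individual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a supercritical multi-type Crump--Mode--Jagers population that starts from one individual and whose births are regulated by its own density relative to a large capacity $K$. General non-Markovian epidemics are included. To first order, such a population follows a deterministic curve with a random time shift. We prove the corresponding functional central limit theorem, in which the centring is a nonlinear transform of the martingale limits of the unregulated process. The theorem exhibits a phase transition. Let $\alpha$ be the Malthusian parameter and $\alpha_2$ the next largest real part of a characteristic root. The shape of the growth curve has Gaussian fluctuations of order $K^{-1/2}$ if $\alpha_2<\alpha/2$, whereas for $\alpha_2>\alpha/2$ it has fluctuations of order $K^{\alpha_2/\alpha-1}$, up to logarithms, that stem from the first generations. The random time shift carries a further Gaussian correction of order $(K^{-1}\log K)^{1/2}$, whose variance we compute.
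\end{abstract}

\maketitle
{\footnotesize\noindent\textbf{Keywords:} central limit theorem, general branching process, density dependence, epidemic curve, random time shift, nonlinear renewal equation.\\
\textbf{MSC2020 subject classifications:} primary 60J80; secondary 60F17, 92D30, 45D05.}

\tableofcontents

\section{Introduction}

The central limit theorem of Iksanov, Kolesko and Meiners \cite{IKM}, and its multi-type version by Kolesko, Ko\l{}odziejska and Meiners \cite{KKM}, describe a Crump--Mode--Jagers (CMJ) process that grows without restraint. We determine what becomes of these fluctuations when growth is limited, and we follow the population from its first individual until it has reached macroscopic size.

\subsection{The density-dependent Crump--Mode--Jagers model}

In a CMJ process, individuals give birth at the points of independent point processes, and the population is measured by adding up random characteristics that depend on age. In applications, independence is usually an approximation that is valid only while the population is small. An epidemic uses up its susceptibles, and a cell colony runs out of space.

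We model this by thinning. Each birth takes place with a probability that depends on the type of the child and on $Z^K/K$. Here $Z^K$ is the population counted with finitely many characteristics, and $K$ is a large parameter. The model contains the stochastic Kermack--McKendrick epidemic with a general infectivity profile, its versions with several types or waning immunity, and age-structured logistic growth.

\subsection{Laws of large numbers and central limit theorems}

Without regulation, the population grows like $We^{\alpha t}$, where $W$ is the limit of Nerman's martingale \cite{Nerman}. The second order is governed by the roots $\lambda$ of the characteristic equation. Every root with $\Re\lambda>\alpha/2$ contributes terms built from further martingale limits $W(\lambda,j)$, and the remainder is asymptotically mixed Gaussian. This was shown in \cite{Athreya,Janson04} for Markov branching, in \cite{Janson18} for the lattice case, and in \cite{IKM,KKM} for general processes.

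With regulation, laws of large numbers and central limit theorems are available when the initial population is of order $K$; see \cite{Kurtz} for Markov chains and \cite{FHJK,PP} for models with ages. A start from one individual is a different problem, since the population then needs a time of order $\log K$ to leave an unstable equilibrium. It agrees with the branching process only until its size is of order $\sqrt K$ \cite{BD}. Later it follows a deterministic curve, shifted in time by $\alpha^{-1}\log(K/W)$. This picture goes back to Kendall \cite{Kendall}. It was proved for general epidemics by Barbour and Reinert \cite{BR}, and for Markov population processes in \cite{BHKK,BCK,BEM}. Bauman, Chigansky and Klebaner \cite{Bauman} obtained a more accurate approximation for one type in discrete time, by applying a nonlinear map to the Galton--Watson process. These papers give first-order limits and upper bounds on the error. The final size of an epidemic with few initial cases is known to be asymptotically normal \cite{ST}, but we know of no general limit law for the error along the curve.

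We obtain such a law. Our results, which hold on the survival event, are as follows.
\begin{enumerate}[(a)]
\item From time $0$ until the population is of order $K$, it equals a deterministic nonlinear transform of the martingale limits, up to an error $\OP(e^{\gamma t})$ for every $\gamma>\alpha/2$. The error obeys a functional central limit theorem (Theorem~\ref{thm:main}).
\item Observed from the time at which it reaches a given macroscopic level, the growth curve fluctuates in one of three ways, according to the position of the roots relative to the line $\Re z=\alpha/2$ (Corollary~\ref{cor:shape}). For an epidemic with gamma-distributed generation times, the phase boundary is explicit.
\item The time shift $\alpha^{-1}\log(K/W)$ is accurate only to order $(K^{-1}\log K)^{1/2}$. The correction is Gaussian and is caused by the suppressed births. It has no counterpart in the branching process.
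\end{enumerate}

The proof rests on an exact identity: the regulated population is the image, under a deterministic map $\Psi$, of a linear renewal system driven by the population's own noise. The map $\Psi$ is defined on functions that are $O(e^{\gamma t})$ as $t\to-\infty$, and the quadratic interaction is integrable against the renewal kernel when $2\gamma>\alpha$. Thus the threshold $\alpha/2$ that separates martingale terms from Gaussian terms is also the one that makes the nonlinear problem solvable.

Several ingredients have precedents. Splitting the mean at the line $\Re z=\alpha/2$ and treating individuals as martingale differences are taken from \cite{IKM,KKM}. The idea of a nonlinear transform of the branching process is from \cite{BCK,Bauman}. On exponential polynomials, $\Psi$ parametrizes an unstable manifold of a Volterra equation, compare \cite{Diekmann,DvG}. Exponents like $1-\alpha_2/\alpha$ are familiar from small-noise diffusions near unstable points \cite{Bakhtin}.

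\section{Setup and main results}

\subsection{General notation}

We write $[p]=\{1,\dots,p\}$. Vectors are rows unless we say otherwise, $\be_i$ is the $i$th unit row, and two vectors in $\R^p$ are multiplied coordinatewise. For a measure $\nu$ on $\R$ we put $\nu(t)=\nu((-\infty,t])$ and $\nu*f(t)=\int\nu(\dd s)f(t-s)$. A function in the first slot of a convolution is read as a density. The Laplace transform is denoted by $\Lap$.

Throughout, $T>0$ is fixed but arbitrary. For $\delta>0$, let $\cB_\delta$ be the space of vector-valued Borel functions $x$ on $(-\infty,T]$ with
\[
|x|_\delta=\sup_{t\le T}e^{-\delta t}|x(t)|<\infty .
\]
The $L^r(\P)$ norm is $\|\cdot\|_r$. Constants $C$ do not depend on $K$. All limit processes below are continuous, and convergence of processes refers to locally uniform convergence.

\subsection{The branching process and the regulated population}

A \emph{life} consists of a $p\times p$ matrix $\xi$ of point processes on $[0,\infty)$ and a $p\times q$ matrix $\varphi$ of nonnegative c\`adl\`ag functions that vanish on $(-\infty,0)$. The two may be dependent. Individuals have independent lives, and an individual $u$ of type $\tau(u)=i$ uses the $i$th rows, denoted by $\xi_u$ and $\varphi_u$. It has children of type $j$ at the ages given by $\xi^{ij}$. An ancestor $\varnothing$ of fixed type is born at time $0$. This defines a CMJ process with family tree $\Tree$ and birth times $S(u)$. We write $\E^j$ for expectation when the ancestor has type $j$. The coming generation $\cC_s$ consists of the individuals born after time $s$ whose parents are born by time $s$.

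Attach independent uniform marks $U_u\in(0,1)$ to the individuals, and let $\rho:\R^q\to\R^p$ be given. We define the regulated population $\Tree^K\subseteq\Tree$ in order of birth. The ancestor is \emph{accepted}. A child $v$ of an accepted individual is called a \emph{candidate}. It is accepted if
\[
U_v\le\rho_v:=\rho_{\tau(v)}\big(Z^K(S(v)-)/K\big),\qquad\text{where}\quad Z^K(t)=\sum_{u\in\Tree^K}\varphi_u(t-S(u)),
\]
and \emph{rejected} otherwise. Here $\Tree^K$ is the set of accepted individuals. This is the usual coupling of an epidemic with a branching process \cite{BD}.

\subsection{Assumptions}

Let $\mu=\E[\xi]$.
\begin{enumerate}[label={\bf(A\arabic*)}]
\item There is $\alpha>0$ such that $\Lap\mu(\alpha)$ is finite and irreducible, with Perron--Frobenius eigenvalue $1$.
\item For some $\vartheta\in(0,\alpha/4)$, the following variable has a finite fourth moment:
\[
\Xi=\sum_{i,j}\int e^{-\vartheta x}\xi^{ij}(\dd x)+\sum_{i,l}\int_{[0,\infty)}e^{-\vartheta x}|\dd\varphi^{il}|(x).
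\]
\item The measure $\mu$ has a c\`adl\`ag density $m$ with $\int e^{-\vartheta x}|\dd m|(x)<\infty$.
\item The function $\rho$ is $C^2$ and bounded, with bounded first and second derivatives. For all $j$, $\rho_j(0)=1$ and $0\le\rho_j\le1$ on $[0,\infty)^q$.
\end{enumerate}
These assumptions are in force throughout. They allow infinitely many children, simultaneous births and deterministic life spans. They exclude lattice reproduction and cooperative interaction, which we do not treat.

\subsection{Main results: preliminaries}

By (A3), $\Lap\mu(z)=O(1/|z|)$ on $\Re z\ge\vartheta$. Hence $\det(I-\Lap\mu(z))=0$ has finitely many roots in each half-plane $\Re z\ge\vartheta'>\vartheta$. Let $\Lambda$ be the set of roots with $\Re\lambda\ge\alpha/2$, let $\partial\Lambda$ be the set of those with $\Re\lambda=\alpha/2$, and put $\Lambda^+=\Lambda\setminus\partial\Lambda$. Fix
\[
\vartheta<\theta<\alpha/2<\gamma<\alpha
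\]
such that all roots with $\theta\le\Re z\le\gamma$ lie in $\partial\Lambda$. We may take $\gamma$ as close to $\alpha/2$ as we like.

Let $\sum_{j\le k_\lambda}A_{\lambda,j}(z-\lambda)^{-j}$ be the principal part of $(I-\Lap\mu(z))^{-1}$ at $\lambda$, with $A_{\lambda,j}=0$ for $j>k_\lambda$. Let $\bu$ (a row) and $\bv$ (a column) be positive eigenvectors of $\Lap\mu(\alpha)$ with $\bu\bv=1$, and let $\beta=-\bu(\Lap\mu)'(\alpha)\bv$. Since $\mu$ has a density, the Perron--Frobenius theorem shows that $\alpha$ is the only root with $\Re z\ge\alpha$, that $k_\alpha=1$, and that $A_{\alpha,1}=\bv\bu/\beta$.

Let $g=(m,\E[\varphi])$, a $p\times(p+q)$ matrix function, and put
\[
V=\sum_{n\ge0}\mu^{*n},\qquad R=V*g,\qquad E_\lambda(t)=e^{\lambda t}\sum_{j=1}^{k_\lambda}\frac{t^{j-1}}{(j-1)!}A_{\lambda,j},\qquad H_\lambda=E_\lambda*g .
\]
Write $H^+$ and $H^\partial$ for the sums of the $H_\lambda$ over $\Lambda^+$ and $\partial\Lambda$, respectively, and let $R^\circ=R-H^+-H^\partial$. As $E_\lambda(t)$ is the residue of $e^{zt}(I-\Lap\mu(z))^{-1}$ at $\lambda$, we have $\mu*E_\lambda=E_\lambda*\mu=E_\lambda$ on $\R$. For $\lambda\in\Lambda^+$, the martingale limits $W(\lambda,j)$ of \cite{KKM} are the random rows determined by
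\[
\lim_{s\to\infty}\sum_{u\in\cC_s}\be_{\tau(u)}E_\lambda(t-S(u))=e^{\lambda t}\sum_{j=1}^{k_\lambda}\frac{t^{j-1}}{(j-1)!}W(\lambda,j).
\]
The limit exists in $L^2$, see also Section~\ref{sec:modes}. In particular $W(\alpha,1)=W\bu/\beta$, where $W=\lim_s\sum_{u\in\cC_s}\bv_{\tau(u)}e^{-\alpha S(u)}$. Put
\[
\bH(t)=\lim_{s\to\infty}\sum_{u\in\cC_s}\be_{\tau(u)}H^+(t-S(u)).
\]
This random exponential polynomial is the centring used in \cite{KKM}. Its leading term is $Wx_0(t)$, where
\[
x_0(t)=e^{\alpha t}(\bar a,\bar z),\qquad \bar a=\bu/\beta,\qquad \bar z=\bar a\,\Lap(\E[\varphi])(\alpha).
\]

For $y=(a,z)\in\R^p\times\R^q$ let $Q(y)=a\rho(z)-a$.

\begin{prop}\label{prop:Psi}
\begin{enumerate}[\normalfont(i)]
\item For each $x\in\cB_\gamma$, the equation
\begin{equation}\label{eq:Psi}
y=x+Q(y)*R
\end{equation}
has a unique solution $y=\Psi(x)$ in $\cB_\gamma$. The map $\Psi$ is Lipschitz on bounded sets and commutes with time shifts.
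\item Let $y_0=(a_0,z_0)=\Psi(x_0)$. For each $\delta\in(0,\alpha]$, the equation $\eta=X+(DQ(y_0)\eta)*R$ defines a bounded linear operator $\cD:X\mapsto\eta$ on $\cB_\delta$. For $x,X$ in bounded subsets of $\cB_\gamma$,
\begin{equation}\label{eq:Taylor}
|\Psi(x+X)-\Psi(x)-\cD X|_\gamma\le C|X|_\gamma\big(|X|_\gamma+|x-x_0|_\gamma\big).
\end{equation}
\item The function $y_0$ is $C^1$, with $\dot y_0=\alpha\cD x_0$. It solves the nonlinear renewal equation $y_0=b_0*g$, where $b_0=\rho(z_0)a_0$.
\end{enumerate}
\end{prop}

Thus $y_0$ is the deterministic growth curve and $b_0$ is its birth rate. By uniqueness, $\Psi(x)(t)$ does not depend on the choice of $T\ge t$.

Next we define the Gaussian limits. Let $\chi_i(t)$ be the $i$th row of $(\xi([0,t]),\varphi(t))$. Let $\mathsf M=(\mathsf M^\xi,\mathsf M^\varphi)$ be a centred Gaussian process with
\begin{equation}\label{eq:cov}
\operatorname{Cov}(\mathsf M(t),\mathsf M(t'))=\sum_{i=1}^p\int b_{0,i}(s)\operatorname{Cov}\big(\chi_i(t-s),\chi_i(t'-s)\big)\,\dd s .
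\end{equation}
Let $\mathsf M^U$ be an independent centred Gaussian process in $\R^p$ with independent coordinates and increments, and with variances $\int_{-\infty}^tb_{0,j}(1-\rho_j(z_0))\,\dd s$. The proof will show that these processes exist and are continuous. With integrals defined by integration by parts, put $\mathsf N(\dd s)=\rho(z_0(s))\mathsf M^\xi(\dd s)+\mathsf M^U(\dd s)$ and
\begin{equation}\label{eq:G}
G=\cD\mathsf X,\qquad \mathsf X(t)=\int_{-\infty}^0\mathsf N(\dd s)R^\circ(t-s)+\int_0^\infty\mathsf N(\dd s)R(t-s)+(0,\mathsf M^\varphi(t)).
\end{equation}

If $\partial\Lambda\ne\varnothing$, let $k_\partial=\max_{\lambda\in\partial\Lambda}k_\lambda$ and $J_{\lambda,i}=\be_i(\Lap\xi(\lambda)-\Lap\mu(\lambda))A_{\lambda,k_\partial}$. Put $\Gamma(t)=\sum_{\lambda\in\partial\Lambda}e^{\lambda t}\zeta_\lambda\Lap g(\lambda)$, where the $\zeta_\lambda$ are jointly Gaussian centred complex rows with $\zeta_{\bar\lambda}=\bar\zeta_\lambda$ and
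\[
\E[\bar\zeta_\lambda^\top\zeta_{\lambda'}]=\frac{\one_{\{\lambda=\lambda'\}}}{(2k_\partial-1)((k_\partial-1)!)^2}\sum_{i=1}^p\bar a_i\,\E[\bar J_{\lambda,i}^\top J_{\lambda,i}].
\]
Finally, let
\begin{equation}\label{eq:sigma}
\sigma^2=\frac1{2\alpha}\sum_{j=1}^p\bar a_jc_j\,\E^j[W^2],\qquad c_j=-\nabla\rho_j(0)\cdot\bar z\ge0 .
\end{equation}

\subsection{Statement of the main results}

Let $B^K=\sum_{u\in\Tree^K}\be_{\tau(u)}\delta_{S(u)}$ be the birth measure, and put
\[
a^K=B^K*m,\qquad Y^K=(a^K,Z^K),\qquad N^K(\dd s)=B^K(\dd s)-\rho(Z^K(s)/K)\,a^K(s)\,\dd s .
\]
The measure $N^K$ is the difference between actual and predicted births. On the survival event $\Surv=\{W>0\}$, let
\[
t_K=\alpha^{-1}\log K,\qquad T_K=\alpha^{-1}\log(K/W),\qquad y_K(t)=Y^K(T_K+t)/K,
\]
\[
h_K(t)=\frac1K\bH(T_K+t),\qquad \hat h_K(t)=\frac1K\int_{[0,T_K]}N^K(\dd s)\,H^+(T_K+t-s).
\]
Both $h_K$ and $\hat h_K$ lie in a fixed finite-dimensional space of exponential polynomials. The coefficients of $h_K$ come from the branching process. Those of $\hat h_K$ are the corresponding statistics of the regulated population.

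From now on, limits as $K\to\infty$ and the symbols $\OP,\oP$ refer to $\P(\,\cdot\mid\Surv)$, and $\cN$ is a standard normal variable.

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A4)}.
\begin{enumerate}[\normalfont(i)]
\item We have $y_K\to y_0$ in probability. Moreover, for every $\gamma'>\alpha/2$,
\[
\sup_{0\le t\le T_K+T}e^{-\gamma't}\,\big|Y^K(t)-K\Psi(\bH/K)(t)\big|=\OP(1).
\]
\item If $\partial\Lambda=\varnothing$, then $\sqrt K\,\big(y_K-\Psi(\hat h_K)\big)\tod G$.
\item If $\partial\Lambda\ne\varnothing$, then $\sqrt K\,t_K^{1/2-k_\partial}\big(y_K-\Psi(\hat h_K)\big)\tod\cD\Gamma$.
\item There are real random variables $\Delta_K$ such that
\[
\hat h_K=h_K+\Delta_Kx_0+\OP(K^{-1/2})\qquad\text{and}\qquad\sqrt{K/\log K}\;\Delta_K\tod\sigma\cN .
\]
In particular, if $\partial\Lambda=\varnothing$, then
\[
\sqrt{K/\log K}\,\big(y_K-\Psi(h_K)\big)\tod\frac\sigma\alpha\,\cN\,\dot y_0 .
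\]
\end{enumerate}
The convergences in distribution are mixing: they remain valid under $\P(\,\cdot\mid F)$ for every event $F\subseteq\Surv$ of positive probability.
\end{thm}

For $\rho\equiv1$, the map $\Psi$ is the identity and $\sigma=0$. Parts (ii) and (iii) then reduce to functional variants of the theorem of \cite{KKM}, under stronger regularity assumptions. In general, \eqref{eq:Taylor} guarantees that $\Psi$ can be replaced by its linearization at the precision $K^{-1/2}$ only when all roots other than $\alpha$ satisfy $\Re\lambda<3\alpha/4$.

The next result concerns the shape of the curve, which can be observed without any coupling. Suppose that one column of $\varphi$ has all entries equal to $\one_{[0,\infty)}$; such a column can always be added. The corresponding coordinate of $Y^K$ counts births, and we mark this coordinate by a star. Fix $t_0$ with $\dot y_{0*}(t_0)>0$ and put
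\[
\tau_K=\inf\{t:Y^K_*(t)\ge Ky_{0*}(t_0)\},\qquad D_K(t)=\frac1KY^K(\tau_K+t)-y_0(t_0+t),
\]
\[
\Pi\eta(t)=\eta(t_0+t)-\frac{\eta_*(t_0)}{\dot y_{0*}(t_0)}\,\dot y_0(t_0+t).
\]

\begin{cor}\label{cor:shape}
\begin{enumerate}[\normalfont(i)]
\item If $\Lambda=\{\alpha\}$, then
\[
\sqrt K\,D_K\tod\Pi G\qquad\text{and}\qquad\sqrt{K/\log K}\,(\tau_K-T_K-t_0)\tod\frac\sigma\alpha\cN .
\]
\item If $\Lambda^+=\{\alpha\}$ and $\partial\Lambda\ne\varnothing$, then $\sqrt K\,t_K^{1/2-k_\partial}D_K\tod\Pi\cD\Gamma$.
\item Otherwise, let $\alpha_2>\alpha/2$ be the largest real part in $\Lambda\setminus\{\alpha\}$, and let $k$ be the largest $k_\lambda$ with $\Re\lambda=\alpha_2$. Then $K^{1-\alpha_2/\alpha}\,t_K^{1-k}D_K-\Pi\cD w_K\to0$ in probability, where
\[
w_K(t)=\frac1{(k-1)!}\sum_{\lambda\in\Lambda:\,\Re\lambda=\alpha_2}K^{\mathrm i\Im\lambda/\alpha}\,W^{-\lambda/\alpha}\,e^{\lambda t}\,W(\lambda,k)\Lap g(\lambda).
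\]
\end{enumerate}
\end{cor}

\begin{rem}\label{rem:nondeg}
The nonlinear dynamics does not erase the term in (iii). Let $w$ be an exponential polynomial with exponents in $\Lambda\setminus\{\alpha\}$. By the definition of $\cD$, we have $\Pi\cD w(t)=w(t_0+t)+O(e^{\alpha t})$ as $t\to-\infty$. So every nonzero coordinate of $w$ gives a nonzero coordinate of $\Pi\cD w$. If $p=1$, the star coordinate of $W(\lambda,k)\Lap g(\lambda)$ is $W(\lambda,k)/\lambda$, and $\E[W(\lambda,k_\lambda)]=A_{\lambda,k_\lambda}\ne0$. Hence, with positive probability, the order given in (iii) is the exact order of the fluctuations of the number of births.
\end{rem}

\subsection{Further organization of the paper}

Section~\ref{sec:appl} contains applications. The deterministic part of the argument is in Section~\ref{sec:det}. In Section~\ref{sec:noise} we estimate the noise and compare the regulated population with the branching process. The main results are proved in Section~\ref{sec:proofs}.

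\section{Applications}\label{sec:appl}

\subsection{The general epidemic}

In a closed population of $K$ individuals, an infected individual makes contacts at the points of a simple point process $\xi$, measured from the time of infection. Each contact is with a uniformly chosen individual, who becomes infected if still susceptible. This is our model with $p=q=1$, $\varphi=\one_{[0,\infty)}$ and $\rho(z)=1-z$. Further columns of $\varphi$ can record the numbers of exposed or infectious individuals.

To meet (A4), change $\rho$ outside $[-1,1-\delta]$. Since $Q\le0$ along the limit curve, we have $a_0(t)\le\bar ae^{\alpha t}$. As long as $z_0\le1-\delta$, we also have $\dot z_0=(1-z_0)a_0$, and therefore $1-z_0(t)\ge\exp(-\bar ae^{\alpha t}/\alpha)$. If $\delta$ is small enough in terms of $T$, then by Theorem~\ref{thm:main}(i) the change has no effect up to time $T_K+T$, with probability tending to one.

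The curve $z_0$ solves the Kermack--McKendrick equation $z_0=1-\exp(-\mu*z_0)$, and
\[
\sigma^2=\frac{\E[W^2]}{2\alpha^2\beta^2}>0 .
\]
Suppose that $m$ is nonincreasing on $[0,\infty)$, as in the Markovian SIR epidemic. Then $\Im\Lap\mu(z)\ne0$ for non-real $z$ with $\Re z\ge\vartheta$, so $\Lambda=\{\alpha\}$ and Corollary~\ref{cor:shape}(i) applies.

Now let $m$ be $R_0$ times a gamma density with shape $\kappa\ge1$ and scale $1$, where $R_0>1$. Then $\Lap\mu(z)=R_0(1+z)^{-\kappa}$. The roots with positive real part are simple and are among the numbers $R_0^{1/\kappa}e^{2\pi\mathrm ij/\kappa}-1$ with $|j|<\kappa/4$. Hence case (iii) of Corollary~\ref{cor:shape} occurs if and only if
\begin{equation}\label{eq:gamma}
\kappa>6\qquad\text{and}\qquad R_0^{1/\kappa}\big(2\cos(2\pi/\kappa)-1\big)>1 ,
\end{equation}
and equality in the second condition gives case (ii). For $R_0=15$, the transition lies between $\kappa=15$ and $\kappa=16$. For $R_0=15$ and $\kappa=25$, the shape of the epidemic curve has fluctuations of order about $K^{-0.31}$. They oscillate in $\log K$ and, to leading order, are fixed by the early generations of the outbreak.

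\subsection{Structured epidemics and waning immunity}

Suppose that there are $\pi_jK$ individuals of type $j$, and that each infection makes an individual non-susceptible for a random period $\zeta\le\infty$, during which all its contacts take place. Take $\varphi$ diagonal with entries $\one_{[0,\zeta)}$, and $\rho_j(z)=1-z_j/\pi_j$, modified as above. This covers multi-type SIS, SEIR and SIRS epidemics. The set $\Lambda$ depends only on $\mu$. The duration of immunity therefore affects $y_0$ and $G$, but not which of the three regimes occurs.

\subsection{Cell populations with limited space}

Let $\xi=2\delta_\zeta$ and $\varphi=\one_{[0,\zeta)}$, and let each daughter cell be viable with probability $\rho(z)=1/(1+z)$, suitably extended to $z<0$. This is a regulated Bellman--Harris process. For gamma-distributed $\zeta$, criterion \eqref{eq:gamma} applies with $R_0=2$, and the transition lies between $\kappa=57$ and $\kappa=58$. Beyond it, the partial synchrony of the early divisions still dominates the fluctuations when the colony is of size $K$.

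\section{Mean expansion and the nonlinear renewal equation}\label{sec:det}

\begin{lem}\label{lem:mean}
We have $\int_\R e^{-\theta t}|\dd R^\circ|(t)<\infty$ and $\int_\R e^{-\gamma t}|\dd(R-H^+)|(t)<\infty$. Moreover, $|R(t)|\le Ce^{\alpha t}$, and $V-I\delta_0$ has a density bounded by $Ce^{\alpha t}$.
\end{lem}

\begin{proof}
The density of $\sum_{n\ge2}\mu^{*n}$ has Laplace transform
\[
(\Lap\mu)^2(I-\Lap\mu)^{-1}=(I-\Lap\mu)^{-1}-I-\Lap\mu,
\]
which is $O(|z|^{-2})$. Choose $\theta'\in(\vartheta,\theta)$ such that there is no root with $\theta'\le\Re z\le\theta$, and move the inversion contour to $\Re z=\theta'$. This shows that the density equals $E(t)+O(e^{\theta't})$ for $t\ge0$, where $E=\sum_{\lambda\in\Lambda}E_\lambda$. Since also $|m(t)|\le Ce^{\vartheta t}$, the signed measure $V-E\,\dd t$ on $\R$ has finite total variation with the weight $e^{-\theta t}$. The same holds for $\dd g$, by (A2) and (A3). As $R^\circ=(V-E\,\dd t)*g$, the first claim follows.

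The second claim holds because $R-H^+$ equals $R^\circ+H^\partial$ on $[0,\infty)$ and $-H^+$ on $(-\infty,0)$. Finally, $|R^\circ(t)|\le Ce^{\theta t}$ and $k_\alpha=1$ give the bound on $R$. The first block $R_a=V*m$ of $R$ is the density of $V-I\delta_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Psi}]
By (A4), we have $|Q(y)|\le C\min(|y|,|y|^2)$ and $|DQ(y)|\le C|y|$, and $D^2Q$ is locally bounded. We use the following form of Gronwall's lemma. Let $\delta\le\alpha<\delta+\delta'$ and $\eta\in\cB_\delta$. Then
\begin{equation}\label{eq:Gronwall}
|\eta(t)|\le ce^{\delta t}+C\int_{-\infty}^te^{\alpha(t-s)}e^{\delta's}|\eta(s)|\,\dd s\ \ \text{ for } t\le T\qquad\Longrightarrow\qquad|\eta|_\delta\le C'c .
\end{equation}
Indeed, $f(t)=e^{-\delta t}|\eta(t)|$ satisfies $f(t)\le c+Ce^{(\alpha-\delta)T}\int_{-\infty}^te^{(\delta+\delta'-\alpha)s}f(s)\,\dd s$, and the weight is integrable at $-\infty$.

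(i) Let $|x|_\gamma\le r$. Since $2\gamma>\alpha$, the bound $|y|_\gamma\le2r$ implies $|Q(y)*R(t)|\le Cr^2e^{2\gamma t}$, and an analogous bound holds for differences. Hence the right-hand side of \eqref{eq:Psi} is a contraction of the ball of radius $2r$ on a half-line $(-\infty,T_0]$, where $T_0$ depends only on $r$. On $[T_0,T]$, \eqref{eq:Psi} is a Volterra equation with bounded kernel and bounded forcing, whose nonlinearity is locally Lipschitz and of linear growth. So the solution extends to $(-\infty,T]$, with $|y|_\gamma$ bounded in terms of $r$. Uniqueness and the Lipschitz property follow from \eqref{eq:Gronwall} with $\delta=\delta'=\gamma$. Uniqueness implies that $\Psi$ commutes with shifts.

(ii) We have $y_0=x_0+O(e^{2\gamma t})=O(e^{\alpha t})$, and so $|DQ(y_0(t))|\le Ce^{\alpha t}$. The iteration behind \eqref{eq:Gronwall}, with $\delta'=\alpha$, shows that the Neumann series for $\cD$ converges on $\cB_\delta$ and gives the unique solution. Let $y=\Psi(x)$ and $\eta=\Psi(x+X)-y$. By (i),
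\[
|Q(y+\eta)-Q(y)-DQ(y_0)\eta|(s)\le Ce^{2\gamma s}|X|_\gamma\big(|X|_\gamma+|x-x_0|_\gamma\big).
\]
Thus $\eta=\cD(X+X')$, where $|X'|_\gamma$ is bounded by the right-hand side of \eqref{eq:Taylor}.

(iii) We have $y_0(\cdot+c)=\Psi(e^{\alpha c}x_0)$, so \eqref{eq:Taylor} gives $\dot y_0=\alpha\cD x_0$. This function is continuous, as it differs from $\alpha x_0$ by a convolution with $R$. Next, $R=g+R_a*g$, and $x_0$ is the convolution of its own first block with $g$. Convolving the first block of \eqref{eq:Psi} with $g$ therefore gives $a_0*g=y_0-Q(y_0)*g$, that is, $y_0=b_0*g$.
\end{proof}

\section{The noise and the Nerman-type martingales}\label{sec:noise}

\subsection{An exact representation}

We drop the superscript $K$ from $B$, $a$, $Z$ and $N$. Let $A=\sum_v\be_{\tau(v)}\delta_{S(v)}$, the sum being over all candidates, and let $\rho^K(t)=\rho(Z(t)/K)$. Define
\[
M^\xi=A-B*\mu,\qquad M^\varphi=Z-B*\E[\varphi],\qquad M^U=\sum_v(\one_{\{v\text{ accepted}\}}-\rho_v)\,\be_{\tau(v)}\delta_{S(v)}.
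\]
With $\delta_\varnothing=\be_{\tau(\varnothing)}\delta_0$, we have $B=\delta_\varnothing+\rho^K_-A+M^U$ and $A=a\,\dd t+M^\xi$. Hence
\begin{equation}\label{eq:N}
N=\delta_\varnothing+\rho^K_-M^\xi+M^U .
\end{equation}
The definition of $N$ can be rewritten as $B=B*\mu+KQ(Y^K/K)\,\dd t+N$, so that $B=(KQ(Y^K/K)\,\dd t+N)*V$. Since $Y^K=B*g+(0,M^\varphi)$, the function $Y^K/K$ solves \eqref{eq:Psi}. It is locally bounded and vanishes on $(-\infty,0)$. Therefore
\begin{equation}\label{eq:rep}
Y^K/K=\Psi\Big(K^{-1}\big(N*R+(0,M^\varphi)\big)\Big).
\end{equation}

We explore the ancestor and the candidates in order of birth, breaking ties lexicographically. For a candidate $v$ we reveal $U_v$. We then reveal the life of $v$ if it is accepted, and its entire subtree in $\Tree$ if it is rejected. Parents are born strictly before their children, and only finitely many births occur in bounded time. So $S(v)$, $\tau(v)$ and $\rho_v$ are known before $v$ is explored, while $U_v$ and the subtree of $v$ are independent of the past. In particular, $M^\xi(t)$, $M^U(t)$ and $M^\varphi(t)$ are sums of martingale differences.

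\subsection{Moment estimates}

A superscript $\infty$ refers to the case $\rho\equiv1$, that is, to the branching process. Let $v_Z(t)$ be the total variation of $Z$ on $(-\infty,t]$.

\begin{lem}\label{lem:moments}
For $t\ge0$, the variables $|B^\infty(t)|$ and $v_Z(t)$ have $L^2$ norm at most $Ce^{\alpha t}$. For $M\in\{M^\xi,M^U,M^\varphi\}$ and $0<\delta\le1$,
\begin{align}
\Big\|\sup_{s\le t}|M(s)|\Big\|_2&\le Ce^{\alpha t/2},\label{eq:sup}\\
\Big\|\sup_{s,s'\le t,\ |s-s'|\le\delta}|M(s)-M(s')|\Big\|_2&\le C\big(e^{\alpha t/2}\delta^{1/4}+e^{2\alpha t/5}\big).\label{eq:modulus}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1.} Let $\zeta$ be a random measure on $[0,\infty)$, determined by the type and the life of an individual, with $\E[(\int e^{-2\vartheta x}\zeta(\dd x))^2]<\infty$ for each type. Let $\bar\zeta_u$ be the mean of $\zeta_u$ given its type, and let $\bar\zeta$ be the sum of the $p$ possible means. For an interval $I\subseteq(-\infty,t]$, orthogonality and $4\vartheta<\alpha$ give
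\begin{equation}\label{eq:orth}
\Big\|\sum_{u\in\Tree}(\zeta_u-\bar\zeta_u)(I-S(u))\Big\|_2^2\le C\int_{[0,t]}e^{4\vartheta(t-s)}|V|(\dd s)\le Ce^{\alpha t}.
\end{equation}
In particular, $\|M^{\xi,\infty}(I)\|_2\le Ce^{\alpha t/2}$. Since $B^\infty=(\delta_\varnothing+M^{\xi,\infty})*V$, we get $\|B^\infty(t)\|_2\le Ce^{\alpha t}$. Since $|m(x)|\le Ce^{\vartheta x}$, the same bound holds for $a^*(t)=\sup_{s\le t}|a^\infty(s)|$. Furthermore,
\begin{equation}\label{eq:local}
|B^\infty(I)|\le\one_{\{0\in I\}}+|I|\,a^*(t)+|M^{\xi,\infty}(I)|.
\end{equation}
The sum $\sum_u\bar\zeta_u(I-S(u))$ is at most $C\int|B^\infty(I-x)|\,\bar\zeta(\dd x)$. Combining this with \eqref{eq:orth} and \eqref{eq:local}, we obtain
\begin{equation}\label{eq:count}
\Big\|\sum_{u\in\Tree}\zeta_u(I-S(u))\Big\|_2\le C\big(e^{\alpha t}|I|+e^{\alpha t/2}\big).
\end{equation}
Taking $\zeta=|\dd\varphi|$ and summing over unit intervals gives the bound on $v_Z$, because $\Tree^K\subseteq\Tree$.

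\emph{Step 2.} Each coordinate of $M^\xi$ or $M^\varphi$ is a sum or difference of processes with increments
\[
M(I)=\sum_{u\in\Tree^K}(\nu_u-\bar\nu_u)(I-S(u)),
\]
where $\nu$ is a random measure with $\int e^{-\vartheta x}\nu(\dd x)\le\Xi$. Let $I\subseteq[t-1,t]$. Then $\nu(I-s)^2\le C\zeta(I-s)$ for $\zeta(\dd x)=\Xi e^{\vartheta x}\nu(\dd x)$, and a similar bound holds for the mean of $\nu$. By (A2), Step 1 applies to this $\zeta$. Burkholder's inequality and \eqref{eq:count} now give
\begin{equation}\label{eq:L4}
\|M(I)\|_4\le C\big(e^{\alpha t/2}|I|^{1/2}+e^{\alpha t/4}\big).
\end{equation}
This also holds for $M^U$, whose quadratic variation on $I$ is at most $C|B^\infty(I)|$. It holds for $M^{\xi,\infty}$ as a special case.

\emph{Step 3.} Divide $[t-1,t]$ dyadically, down to cells of length $\eps=2^{-J}$ comparable to $e^{-3\alpha t/5}$. By \eqref{eq:L4}, the largest increment at level $j$ has $L^4$ norm at most $C2^{j/4}(e^{\alpha t/2}2^{-j/2}+e^{\alpha t/4})$. Summing over $\log_2(1/\delta)\le j\le J$ gives the right-hand side of \eqref{eq:modulus} for pairs of grid points.

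Since $M$ is a difference of two monotone processes, its oscillation on a cell $I$ is at most
\[
|M(I)|+C\int|B^\infty(I-x)|\,\bar\nu(\dd x).
\]
For $M^U$ this holds with $\bar\nu=\delta_0$. Insert \eqref{eq:local} into the integral. The first term contributes at most $Ce^{\vartheta t}$. The second does not depend on $I$, and it contributes at most $C\eps e^{\alpha t}$ in $L^2$. By \eqref{eq:L4} and $\vartheta<\alpha/4$, the third contributes at most $Ce^{\alpha t/4}$ in $L^4$ for each cell, and hence at most $C\eps^{-1/4}e^{\alpha t/4}$ for the maximum over all cells. The same bound applies to $|M(I)|$. All these quantities are $O(e^{2\alpha t/5})$.

Summing over the unit intervals that end at $t,t-1,\dots$ proves \eqref{eq:modulus}. Summing the oscillations on these intervals proves \eqref{eq:sup}, as $M$ vanishes on $(-\infty,0)$.
\end{proof}

The total variation of $\rho^K$ up to time $t_K+T$ is at most $Cv_Z(t_K+T)/K=\OP(1)$. Integrating by parts in \eqref{eq:N} and using \eqref{eq:sup}, we get
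\begin{equation}\label{eq:Nbound}
\sup_{t\le t_K+T}e^{-\gamma t}\big(|N(t)|+|M^\varphi(t)|\big)=\OP(1),\qquad\sup_{t\le t_K+T}|N(t)|=\OP(\sqrt K).
\end{equation}
Here $t_K$ may be replaced by $T_K$, because $T_K-t_K=-\alpha^{-1}\log W$ does not depend on $K$ and $T$ is arbitrary. Also, $0\le1-\rho_v\le Cv_Z(S(v))/K$. The Cauchy--Schwarz inequality therefore gives, for all $r\le0$,
\begin{equation}\label{eq:rej}
\E\sum_{v:\,S(v)\le t_K+r}(1-\rho_v)\le CKe^{2\alpha r}.
\end{equation}
The left-hand side is the expected number of rejections up to time $t_K+r$.

\subsection{Comparison of the martingales}\label{sec:modes}

For $\lambda\in\Lambda$, let $\cM_\lambda$ be the span of the columns of the functions $s\mapsto E_\lambda(t-s)$, $t\in\R$. This space is finite-dimensional and shift-invariant, and it contains the columns of $H_\lambda(t-\cdot)$. The space $\cM_\alpha$ is spanned by $f^\alpha(s)=e^{-\alpha s}\bv$. Each $f\in\cM_\lambda$ satisfies $f(s)=\int\mu(\dd x)f(s+x)$ and, for $x\ge0$,
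\[
|f(s+x)|+|f'(s+x)|\le Cf^\sharp(s)e^{-\vartheta x},\qquad\text{where } f^\sharp(s)=(1+|s|)^{k_\lambda-1}e^{-s\Re\lambda}.
\]
Write $f(u)=f_{\tau(u)}(S(u))$ and $d_u(f)=\int(\xi_u-\be_{\tau(u)}\mu)(\dd x)f(S(u)+x)$. Then
\[
\sum_{u\in\cC_s}f(u)=f(\varnothing)+\sum_{u\in\Tree:\,S(u)\le s}d_u(f).
\]
The terms $d_u(f)$ are orthogonal, with conditional second moments at most $Cf^\sharp(S(u))^2$. If $\lambda\in\Lambda^+$, the sum therefore converges in $L^2$ to a limit $W(f)$. Let $W_v(f)$ be the corresponding limit for the subtree of $v$. Given $S(v)$ and $\tau(v)$, it has mean $f(v)$ and second moment at most $Cf^\sharp(S(v))^2$.

\begin{lem}\label{lem:compare}
Let $f\in\cM_\lambda$, $f_K=f(\cdot-t_K)$ and $I_K=\int_{[0,T_K]}N(\dd s)f_K(s)$.
\begin{enumerate}[\normalfont(i)]
\item If $\lambda\in\partial\Lambda$, then $I_K=f_K(\varnothing)+\int_{[0,t_K]}M^\xi(\dd s)f_K(s)+\OP(\sqrt K)$.
\item If $\lambda\in\Lambda^+$, then $I_K=W(f_K)-\Sigma_K(f)+\OP(\sqrt K)$, where
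\[
\Sigma_K(f)=\sum_{v:\,S(v)\le t_K}\big(\one_{\{v\text{ rejected}\}}W_v(f_K)-(1-\rho_v)f_K(v)\big).
\]
Moreover, $\E|\Sigma_K(f)|^2\le CK$ if $\lambda\ne\alpha$, and $\E|\Sigma_K(f^\alpha)|^2\le CK\log K$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Nbound} and integration by parts, replacing $T_K$ by $t_K$ changes $I_K$ by $\OP(\sqrt K)$. Let $r$ run over the integers with $-t_K\le r\le0$. On the unit interval ending at $t_K+r$, the supremum and the variation of each function $(\rho_j^K-1)f_{K,j}$ are at most $Cf^\sharp(r)v_Z(t_K+r)/K$. Integration by parts, Lemma~\ref{lem:moments} and the Cauchy--Schwarz inequality give
\[
\E\Big|\int_{[0,t_K]}(\rho^K_--1)M^\xi(\dd s)f_K(s)\Big|\le C\sqrt K\sum_rf^\sharp(r)e^{3\alpha r/2}\le C\sqrt K .
\]
By \eqref{eq:N}, it follows that
\begin{equation}\label{eq:IK}
I_K=f_K(\varnothing)+\int_{[0,t_K]}M^\xi(\dd s)f_K(s)-\sum_{v:\,S(v)\le t_K}\big(\one_{\{v\text{ rejected}\}}-(1-\rho_v)\big)f_K(v)+\OP(\sqrt K).
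\end{equation}
The last sum and $\Sigma_K(f)$ are both sums of martingale differences. By \eqref{eq:rej}, their second moments are at most $CK\sum_re^{2\alpha r}f^\sharp(r)^2$. This is $O(K)$ if $\Re\lambda<\alpha$, and $O(K\log K)$ if $\lambda=\alpha$. This proves (i) and the moment bounds in (ii).

Now let $\lambda\in\Lambda^+$. The tree $\Tree$ is the disjoint union of $\Tree^K$ and the subtrees of the rejected candidates. Regrouping the terms with $S(u)\le s$ and letting $s\to\infty$ in $L^2$, we obtain
\[
W(f_K)=f_K(\varnothing)+\sum_{u\in\Tree^K}d_u(f_K)+\sum_{v\text{ rejected}}\big(W_v(f_K)-f_K(v)\big).
\]
The first sum differs from $\int_{[0,t_K]}M^\xi(\dd s)f_K(s)$ by the parts of the integrals $d_u(f_K)$ with $S(u)+x>t_K$. These parts, and the terms of the second sum with $S(v)>t_K$, are martingale differences. Their total second moment is at most
\[
C\int_{[0,t_K]}e^{2\vartheta(t_K-s)}|V|(\dd s)+C\int_{(t_K,\infty)}f^\sharp(s-t_K)^2\,|V|(\dd s)\le CK .
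\]
Subtracting the formula for $W(f_K)$ from \eqref{eq:IK} gives (ii).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Uniform approximation}

Let $N'$ be the restriction of $N$ to $[0,T_K]$, and let $N''=N-N'$. By \eqref{eq:rep},
\begin{equation}\label{eq:split}
y_K=\Psi(\hat h_K+X_K),\qquad X_K=\frac1K\big(N'*(R-H^+)+N''*R+(0,M^\varphi)\big)(T_K+\cdot).
\end{equation}
We have $N'*(R-H^+)(t)=\int N'(t-s)\,\dd(R-H^+)(s)$, and similarly for $N''*R$. Hence Lemma~\ref{lem:mean} and \eqref{eq:Nbound} give
\begin{equation}\label{eq:Xsmall}
|X_K|_\gamma=\OP(K^{\gamma/\alpha-1}).
\end{equation}

Expand the columns of $s\mapsto H_\lambda(T_K+t-s)$ in the functions $f_K$, where $f$ runs through a basis of $\cM_\lambda$. The coefficients are exponential polynomials in $t+T_K-t_K$, so they do not depend on $K$. For $\lambda=\alpha$, the expansion is $H_\alpha(T_K+t-s)=f^\alpha_K(s)x_0(t)/W$. Lemma~\ref{lem:compare}(ii) therefore yields
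\begin{equation}\label{eq:hhat}
\hat h_K=h_K+\Delta_Kx_0+\OP(K^{-1/2}),\qquad\Delta_K:=-\frac{\Sigma_K(f^\alpha)}{KW}=\OP\Big(\sqrt{\tfrac{\log K}K}\Big).
\end{equation}
The terms of $h_K-x_0$ are of order $K^{\Re\lambda/\alpha-1}$ up to logarithms, where $\lambda\in\Lambda^+\setminus\{\alpha\}$. So there is $\eps_0>0$, not depending on $\gamma$, such that
\begin{equation}\label{eq:hx}
|h_K-x_0|_\gamma+|\hat h_K-x_0|_\gamma=\OP(K^{-\eps_0}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
By \eqref{eq:split}--\eqref{eq:hx} and the Lipschitz property of $\Psi$,
\begin{equation}\label{eq:unif}
|y_K-\Psi(h_K)|_\gamma=\OP(K^{\gamma/\alpha-1})\qquad\text{and}\qquad|y_K-y_0|_\gamma=\oP(1).
\end{equation}
Undoing the time shift and the scaling gives the claim for $\gamma'=\gamma$. On $t\ge0$, this implies the claim for all $\gamma'\ge\gamma$, and $\gamma$ can be taken arbitrarily close to $\alpha/2$.
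\end{proof}

In particular, $y_0$ is nonnegative. We also need a law of large numbers at intermediate times. By \eqref{eq:Psi},
\[
K\Psi(\bH/K)(s)-\bH(s)=\OP\big(e^{\alpha s}e^{(2\gamma-\alpha)(s-t_K)}\big)\qquad\text{uniformly in } s\le t_K .
\]
Moreover, $e^{-\alpha s}\bH(s)\to W(\bar a,\bar z)$ as $s\to\infty$, and $A(s)=\int_0^sa+M^\xi(s)$. Together with part (i) and \eqref{eq:sup}, this shows that
\begin{equation}\label{eq:LLN}
\sup_{L\le s\le t_K-L}\Big(\big|e^{-\alpha s}Y^K(s)-W(\bar a,\bar z)\big|+\big|\alpha e^{-\alpha s}A(s)-W\bar a\big|\Big)\longrightarrow0
\end{equation}
in probability, as first $K\to\infty$ and then $L\to\infty$.

\subsection{Convergence of the noise}

Let $\cF_s$ be generated by the lives and marks of the individuals of $\Tree$ born up to time $s$, and put $s_K=\log\log K$.

\begin{lem}\label{lem:mclt}
For each $K$, let $S_K$ be a sum of square-integrable vector martingale differences, indexed by the candidates born after time $s_K$, for the exploration started from $\cF_{s_K}$. Suppose that on $\Surv$, in probability, the sum of the conditional covariances converges to an $\cF_\infty$-measurable matrix $\Sigma$ and the conditional Lindeberg condition holds. Then $S_K$ converges stably on $\Surv$ to a centred normal vector with conditional covariance $\Sigma$.
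\end{lem}

\begin{proof}
Approximate $\Sigma$ and $\one_\Surv$ in probability by $\cF_{s_K}$-measurable variables. Every subsequence has a further subsequence along which, almost surely on $\Surv$, both hypotheses hold under $\P(\,\cdot\mid\cF_{s_K})$, now with a deterministic limit. The martingale central limit theorem \cite[Corollary~3.1]{HH} gives
\[
\E[e^{\mathrm ix\cdot S_K}\mid\cF_{s_K}]\to e^{-x\Sigma x^\top/2}\qquad\text{in probability on }\Surv.
\]
Multiply by $\one_\Surv$ and by a bounded $\cF_s$-measurable variable, and take expectations. Such variables are dense in $L^1(\cF_\infty)$, which proves the claim.
\end{proof}

\begin{prop}\label{prop:noise}
In the norm $|\cdot|_\theta$, and in the mixing sense,
\[
K^{-1/2}(N,M^\varphi)(T_K+\cdot)\tod(\mathsf N,\mathsf M^\varphi).
\]
\end{prop}

\begin{proof}
Consider first $M_K=K^{-1/2}(M^\xi,M^\varphi,M^U)(t_K+\cdot)$. By \eqref{eq:modulus}, these processes are tight on compact intervals and have continuous limit points. By \eqref{eq:sup}, the $L^2$ norm of $\sup_{t\le-L}e^{-\theta t}|M_K(t)|$ is at most $Ce^{-(\alpha/2-\theta)L}$. It remains to identify the finite-dimensional limits.

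The individuals born by time $s_K$ contribute a second moment $O(K^{-1}e^{2\vartheta t_K+\alpha s_K})=o(1)$. The fourth moments of all martingale differences add up to $O(K^{-1})$, which gives the Lindeberg condition. Since marks and lives are independent, the differences of $M^U$ are conditionally uncorrelated with those of $(M^\xi,M^\varphi)$. The conditional covariances at times $t,t'$ add up to
\[
\frac1K\sum_i\int\rho^K_i(s-)\operatorname{Cov}\big(\chi_i(t_K+t-s),\chi_i(t_K+t'-s)\big)A_i(\dd s)
\]
for $(M^\xi,M^\varphi)$, and to $K^{-1}\int_{[0,t_K+t\wedge t']}\rho_j^K(s-)(1-\rho^K_j(s-))A_j(\dd s)$ for $M^U_j$.

By \eqref{eq:unif} and \eqref{eq:sup}, we have $K^{-1}A(T_K+t)\to\int_{-\infty}^ta_0$ and $\rho^K(T_K+t)\to\rho(z_0(t))$, uniformly in $t\le T$, in probability. The covariances of the $\chi_i$ are locally bounded and continuous in $s$ outside a countable set. The times $s<t_K-L$ contribute at most $Ce^{-(\alpha-2\vartheta)L}$ in expectation. So the sums converge to the covariances of $(\mathsf M,\mathsf M^U)$ at the times $t+\alpha^{-1}\log W$ and $t'+\alpha^{-1}\log W$.

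Lemma~\ref{lem:mclt} gives stable convergence of $M_K$. The limit is continuous, so we may shift time by $-\alpha^{-1}\log W$. It follows that
\[
K^{-1/2}(M^\xi,M^\varphi,M^U)(T_K+\cdot)\tod(\mathsf M^\xi,\mathsf M^\varphi,\mathsf M^U)
\]
in $|\cdot|_\theta$. The convergence is mixing, because the conditional law of the limit is now deterministic.

It remains to treat the product in \eqref{eq:N}. Write $F_K=K^{-1/2}M^\xi(T_K+\cdot)$ and $r_K=\rho^K(T_K+\cdot)$. By Skorokhod's representation along subsequences, we may assume that $|F_K-\mathsf M^\xi|_\theta\to0$, that $r_K\to\rho(z_0)$ uniformly, and that the total variations of the $r_K$ on $(-\infty,T]$ are bounded. Now
\[
\int_{(-\infty,t]}r_K(s-)\,F_K(\dd s)=r_K(t)F_K(t)-\int_{(-\infty,t]}F_K\,\dd r_K .
\]
As a function of $F_K$, the right-hand side is bounded on $\cB_\theta$, uniformly in $K$. The function $\mathsf M^\xi$ is continuous and $o(e^{\theta t})$ at $-\infty$. It can therefore be approximated in $|\cdot|_\theta$ by $C^1$ functions that vanish near $-\infty$. For such a function in place of $F_K$, the left-hand side converges in $|\cdot|_\theta$, since $r_K$ converges uniformly. Hence the integrals converge in $|\cdot|_\theta$ to $\int\rho(z_0)\,\dd\mathsf M^\xi$. The term $K^{-1/2}\delta_\varnothing$ has norm $\OP(K^{\theta/\alpha-1/2})$, which tends to zero.
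\end{proof}

\subsection{The central limit theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)} and {\rm(iii)}]
By \eqref{eq:Taylor}, \eqref{eq:split}, \eqref{eq:Xsmall} and \eqref{eq:hx},
\[
\sqrt K\,\big|y_K-\Psi(\hat h_K)-\cD X_K\big|_\gamma=\OP\Big(K^{\gamma/\alpha-1/2}\big(K^{\gamma/\alpha-1}+K^{-\eps_0}\big)\Big).
\]
This tends to zero if $\gamma$ is close enough to $\alpha/2$. Decompose $\sqrt KX_K=\Gamma_K+X_K^\circ$, where
\[
\Gamma_K=K^{-1/2}(N'*H^\partial)(T_K+\cdot),\qquad X_K^\circ=K^{-1/2}\big(N'*R^\circ+N''*R+(0,M^\varphi)\big)(T_K+\cdot).
\]
By Lemma~\ref{lem:mean}, $X_K^\circ$ is the image of $K^{-1/2}(N,M^\varphi)(T_K+\cdot)$ under a fixed bounded linear map on $\cB_\theta$, namely the one that defines $\mathsf X$ in \eqref{eq:G}. The operator $\cD$ is also bounded on $\cB_\theta$. So Proposition~\ref{prop:noise} gives $\cD X_K^\circ\tod G$. This proves (ii), since $\Gamma_K=0$ in that case.

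For (iii), write $k=k_\partial$. It suffices to show that $t_K^{1/2-k}\Gamma_K\tod\Gamma$ in the finite-dimensional space in which $\Gamma_K$ takes its values. By Lemma~\ref{lem:compare}(i), we may replace $N'$ by the restriction of $M^\xi$ to $[0,t_K]$. Indeed, the ancestor's term is $O(\sqrt Kt_K^{k-1})$ and hence negligible. We are led to the integrals
\[
I_{\lambda,j}=K^{-1/2}\int_{[0,t_K]}M^\xi(\dd s)\,e^{\lambda(t_K-s)}(t_K-s)^j,\qquad\lambda\in\partial\Lambda,\ 0\le j<k .
\]
An accepted individual $u$ with $r=t_K-S(u)\ge0$ contributes $K^{-1/2}$ times
\[
\int_{[0,r]}(\xi_u-\be_{\tau(u)}\mu)(\dd x)\,e^{\lambda(r-x)}(r-x)^j .
\]
This integral has $L^4$ norm at most $Ce^{\alpha r/2}(1+r)^j$. After division by $e^{\lambda r}r^j$, it converges in $L^4$, as $r\to\infty$, to row $\tau(u)$ of $\Lap\xi(\lambda)-\Lap\mu(\lambda)$. In particular $\E|I_{\lambda,j}|^2\le Ct_K^{2j+1}$, so only $j=k-1$ matters. Since $e^{\lambda(T_K-t_K)}=W^{-\lambda/\alpha}$, we obtain
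\begin{equation}\label{eq:GammaK}
t_K^{1/2-k}\Gamma_K(t)=\sum_{\lambda\in\partial\Lambda}W^{-\lambda/\alpha}e^{\lambda t}\zeta_{\lambda,K}\Lap g(\lambda)+\oP(1),\qquad\zeta_{\lambda,K}=\frac{t_K^{1/2-k}I_{\lambda,k-1}A_{\lambda,k}}{(k-1)!}.
\end{equation}

We apply Lemma~\ref{lem:mclt} to the real and imaginary parts of the $\zeta_{\lambda,K}$. The fourth moments of the differences add up to $O(t_K^{-2})$. Births in $[0,s_K]\cup[t_K-L,t_K]$ contribute a second moment $O((s_K+L)/t_K)$. On the remaining range, $\rho^K$ is uniformly close to $1$ when $L$ is large. By \eqref{eq:LLN} and integration by parts, for real $y$,
\[
t_K^{1-2k}\int_{(s_K,t_K-L]}e^{\mathrm iy(t_K-s)}(t_K-s)^{2k-2}e^{-\alpha s}A_i(\dd s)\longrightarrow\frac{W\bar a_i}{2k-1}\one_{\{y=0\}}
\]
in probability, as first $K\to\infty$ and then $L\to\infty$. Taking $y=\Im(\lambda'-\lambda)$ shows that the conditional covariances converge to $W\,\E[\bar\zeta_\lambda^\top\zeta_{\lambda'}]$. Thus $(\zeta_{\lambda,K})_\lambda$ converges stably to $\sqrt W(\zeta_\lambda)_\lambda$, with $(\zeta_\lambda)_\lambda$ independent of $\cF_\infty$. Finally, $W^{-\lambda/\alpha}\sqrt W=W^{-\mathrm i\Im\lambda/\alpha}$, and multiplication by these phases preserves the joint law of the $\zeta_\lambda$. Now \eqref{eq:GammaK} proves (iii).
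\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iv)}]
In view of \eqref{eq:hhat}, we must show that $\Sigma_K(f^\alpha)/\sqrt{K\log K}$ converges stably to $W\sigma\cN$. The term of a candidate $v$ is
\[
e^{\alpha(t_K-S(v))}\big(\one_{\{v\text{ rejected}\}}W^{(v)}-(1-\rho_v)\bv_{\tau(v)}\big),
\]
where $W^{(v)}$ is an independent copy of $W$ for an ancestor of type $\tau(v)$. Fix a large $L$.

By \eqref{eq:rej}, the probability of a rejection before time $t_K/2-L$ is at most $Ce^{-2\alpha L}$. If there is none, then the terms with $S(v)\le t_K/2-L$ reduce to their compensators, whose sum has expectation $O(\sqrt K)$ by \eqref{eq:rej}. The terms with $t_K/2-L<S(v)\le t_K/2$ have total second moment $O(KL)$. Hence only the candidates with $t_K/2<S(v)\le t_K$ matter. It is this restriction that produces the factor $1/2$ in \eqref{eq:sigma}.

For these candidates, $e^{\alpha(t_K-S(v))}\le\sqrt K$. So, for large $K$, a term can exceed $\eps\sqrt{K\log K}$ in absolute value only if $v$ is rejected and $W^{(v)}>\eps\sqrt{\log K}$. By \eqref{eq:rej}, the sum $\sum_ve^{2\alpha(t_K-S(v))}(1-\rho_v)$ has expectation $O(K\log K)$. Since $\E^j[W^2]<\infty$, the Lindeberg condition follows.

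The conditional variances add up to
\[
\sum_{v:\,t_K/2<S(v)\le t_K}e^{2\alpha(t_K-S(v))}\Big((1-\rho_v)\E^{\tau(v)}[W^2]-(1-\rho_v)^2\bv_{\tau(v)}^2\Big).
\]
The part with $S(v)>t_K-L$ is $\OP(KL)$. In the remaining part, \eqref{eq:LLN} and Taylor's formula give
\[
1-\rho_v=K^{-1}e^{\alpha S(v)}\big(Wc_{\tau(v)}+o(1)\big)
\]
uniformly in $v$, where $o(1)$ tends to zero in probability as $K\to\infty$ and then $L\to\infty$. In particular, the squared terms are negligible. This part therefore equals
\[
K\sum_j\big(Wc_j\E^j[W^2]+o(1)\big)\int_{(t_K/2,\,t_K-L]}e^{-\alpha s}A_j(\dd s).
\]
By \eqref{eq:LLN} and integration by parts, the integral is $(W\bar a_j+o(1))\,t_K/2$. So the sum of the conditional variances, divided by $K\log K$, converges to $W^2\sigma^2$. Lemma~\ref{lem:mclt} now gives the limit law of $\Delta_K$.

Finally, \eqref{eq:Taylor}, \eqref{eq:hhat} and \eqref{eq:hx} give $\Psi(\hat h_K)-\Psi(h_K)=\Delta_K\cD x_0+\OP(K^{-1/2})$. Since $\cD x_0=\dot y_0/\alpha$, the last assertion follows from (ii).
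\end{proof}

\subsection{The shape of the curve: proof of Corollary~\ref{cor:shape}}

Let $\eps_K$ be the reciprocal of the normalization of $D_K$ in the case under consideration. We claim that
\begin{equation}\label{eq:form}
y_K(\cdot-\delta_K)=y_0+\eps_K\eta_K,
\end{equation}
where $\delta_K=\oP(1)$ and the processes $\eta_K$ are tight with continuous limit points.

In cases (i) and (ii) we have $h_K=x_0$ and $\hat h_K=(1+\Delta_K')x_0$, where $\Delta_K'=\Delta_K+\OP(K^{-1/2})$. Hence $\Psi(\hat h_K)=y_0(\cdot+\delta_K)$ with $\delta_K=\alpha^{-1}\log(1+\Delta'_K)$. Theorem~\ref{thm:main} gives \eqref{eq:form}, with $\eta_K\tod G$ in case (i) and $\eta_K\tod\cD\Gamma$ in case (ii).

In case (iii), the formula for $\bH$ gives $h_K-x_0=\eps_K(w_K+\oP(1))$. Since $\gamma<\alpha_2$, the error in \eqref{eq:unif} is $\oP(\eps_K)$. By \eqref{eq:Taylor}, we obtain \eqref{eq:form} with $\delta_K=0$ and $\eta_K=\cD w_K+\oP(1)$.

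Put $\tau_K'=\tau_K-T_K+\delta_K$. This is the first time at which the nondecreasing function $y_{0*}+\eps_K\eta_{K*}$ reaches $y_{0*}(t_0)$. Since $\dot y_{0*}(t_0)>0$, we have $\tau_K'\to t_0$ in probability. The jumps of $\eta_K$ are $\oP(1)$, so
\[
y_{0*}(\tau_K')-y_{0*}(t_0)=-\eps_K\big(\eta_{K*}(t_0)+\oP(1)\big).
\]
Consequently, $\tau_K'-t_0=-\eps_K\big(\eta_{K*}(t_0)/\dot y_{0*}(t_0)+\oP(1)\big)$. As $y_0$ is $C^1$, it follows that, locally uniformly in $t$,
\[
D_K(t)=y_0(\tau_K'+t)-y_0(t_0+t)+\eps_K\eta_K(\tau_K'+t)=\eps_K\big(\Pi\eta_K(t)+\oP(1)\big).
\]
This proves the three statements about $D_K$. In case (i) we also obtain $\tau_K-T_K-t_0=-\Delta_K/\alpha+\OP(K^{-1/2})$, and Theorem~\ref{thm:main}(iv) completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Athreya} K.~B. Athreya, \emph{Limit theorems for multitype continuous time Markov branching processes. I, II}, Z. Wahrsch. Verw. Gebiete \textbf{12} (1969), 320--332; \textbf{13} (1969), 204--214.

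\bibitem{Bakhtin} Y.~Bakhtin, \emph{Noisy heteroclinic networks}, Probab. Theory Related Fields \textbf{150} (2011), 1--42.

\bibitem{BD} F.~Ball and P.~Donnelly, \emph{Strong approximations for epidemic models}, Stochastic Process. Appl. \textbf{55} (1995), 1--21.

\bibitem{BEM} V.~Bansaye, X.~Erny and S.~M\'el\'eard, \emph{Sharp approximation and hitting times for stochastic invasion processes}, Stochastic Process. Appl. \textbf{178} (2024).

\bibitem{BCK} A.~D. Barbour, P.~Chigansky and F.~C. Klebaner, \emph{On the emergence of random initial conditions in fluid limits}, J. Appl. Probab. \textbf{53} (2016), 1193--1205.

\bibitem{BHKK} A.~D. Barbour, K.~Hamza, H.~Kaspi and F.~C. Klebaner, \emph{Escape from the boundary in Markov population processes}, Adv. in Appl. Probab. \textbf{47} (2015), 1190--1211.

\bibitem{BR} A.~D. Barbour and G.~Reinert, \emph{Approximating the epidemic curve}, Electron. J. Probab. \textbf{18} (2013), no.~54.

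\bibitem{Bauman} N.~Bauman, P.~Chigansky and F.~C. Klebaner, \emph{An approximation of populations on a habitat with large carrying capacity}, J. Math. Biol. \textbf{88} (2024).

\bibitem{Diekmann} O.~Diekmann, \emph{Limiting behaviour in an epidemic model}, Nonlinear Anal. \textbf{1} (1977), 459--470.

\bibitem{DvG} O.~Diekmann and S.~A. van Gils, \emph{Invariant manifolds for Volterra integral equations of convolution type}, J. Differential Equations \textbf{54} (1984), 139--180.

\bibitem{FHJK} J.~Y. Fan, K.~Hamza, P.~Jagers and F.~C. Klebaner, \emph{Convergence of the age structure of general schemes of population processes}, Bernoulli \textbf{26} (2020), 893--926.

\bibitem{HH} P.~Hall and C.~C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, New York, 1980.

\bibitem{IKM} A.~Iksanov, K.~Kolesko and M.~Meiners, \emph{Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes}, Ann. Probab. \textbf{52} (2024), 1538--1606.

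\bibitem{Janson04} S.~Janson, \emph{Functional limit theorems for multitype branching processes and generalized P\'olya urns}, Stochastic Process. Appl. \textbf{110} (2004), 177--245.

\bibitem{Janson18} S.~Janson, \emph{Asymptotics of fluctuations in Crump--Mode--Jagers processes: the lattice case}, Adv. in Appl. Probab. \textbf{50} (2018), 141--171.

\bibitem{Kendall} D.~G. Kendall, \emph{Deterministic and stochastic epidemics in closed populations}, Proc. Third Berkeley Symp. Math. Statist. Probab., vol.~4, 1956, pp.~149--165.

\bibitem{KKM} K.~Kolesko, A.~Ko\l{}odziejska and M.~Meiners, \emph{Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes}, arXiv:2607.22414 (2026).

\bibitem{Kurtz} T.~G. Kurtz, \emph{Limit theorems for sequences of jump Markov processes approximating ordinary differential processes}, J. Appl. Probab. \textbf{8} (1971), 344--356.

\bibitem{Nerman} O.~Nerman, \emph{On the convergence of supercritical general (C-M-J) branching processes}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 365--395.

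\bibitem{PP} G.~Pang and \'E.~Pardoux, \emph{Functional limit theorems for non-Markovian epidemic models}, Ann. Appl. Probab. \textbf{32} (2022), 1615--1665.

\bibitem{ST} G.~Scalia-Tomba, \emph{Asymptotic final-size distribution for some chain-binomial processes}, Adv. in Appl. Probab. \textbf{17} (1985), 477--495.

\end{thebibliography}

\end{document}
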